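\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\begin{document}
\title{The Largest Non-crossing Matching in an Arbitrary\\ Random Hyper-graph Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-crossing matching of a $d$-partite hyper-graph with ordered color classes is a sequence of edges that increases strictly in every class. Kiwi and Soto found the first order behavior of the largest such matching in random models that satisfy a concentration hypothesis, a hypothesis on medians and a balance condition. We remove all three and determine the order of the second term. For every random hyper-graph model and all proportions between the classes, the growth rate is at most that of a Poisson process of equal density. The relative deficit equals, up to factors depending only on $d$, an explicit parameter that measures how much the edges overlap. In particular, the Chv\'atal--Sankoff constant of $d$ words over $k$ letters is $c_dk^{1/d-1}-\Theta(1/k)$, where $c_d$ is the $d$-dimensional Ulam constant. For the binomial model we also find the exact second coefficient in every dimension.
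\end{abstract}

\section{Introduction}
Place $m$ independent uniform points in $[0,1]^d$, where $d\ge2$ is fixed. Bollob\'as and Winkler~\cite{bw} proved that their longest chain has length asymptotic to $c_dm^{1/d}$, for a constant $c_d>0$. One has $c_2=2$, and the other values are unknown.

The same constant appears in two discrete problems. The expected length of a longest common subsequence of $d$ uniform random words of length $n$ over $k$ letters is asymptotic to $\gamma_kn$ (see~\cite{cs}). If the sites of $[n]^d$ are occupied independently with probability $p$, the expected length of a longest strictly increasing sequence of occupied sites is asymptotic to $\delta_pn$. Kiwi, Loebl and Matou\v{s}ek~\cite{klm} for $d=2$, and Kiwi and Soto~\cite{ks} for all $d$, obtained
\[
\gamma_k\sim c_dk^{1/d-1}\quad(k\to\infty),\qquad\qquad \delta_p\sim c_dp^{1/d}\quad(p\to0).
\]
For $d=2$, Sepp\"al\"ainen~\cite{sep} showed that $\delta_p=2\sqrt p/(1+\sqrt p)$. More recently, Li, Ren and Wen~\cite{lrw} estimated $\gamma_k$ when $d$ is large compared with $\ln k$. For fixed $d\ge3$ we know of no earlier determination of the order of the error in either limit.

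Both problems belong to a framework introduced in~\cite{ks}. Take totally ordered color classes $A_1,\dots,A_d$ of sizes $n_1,\dots,n_d$. A \emph{hyper-graph} $H$ is a subset of $A_1\times\dots\times A_d$, whose elements are its \emph{edges}. We write $L(H)$ for the largest size of a \emph{non-crossing matching}, that is, of a sequence of edges that increases strictly in each coordinate.

\begin{definition}[\cite{ks}]\label{def:model}
A \emph{random hyper-graph model} is a family of distributions $\calD(K_{n_1,\dots,n_d})$ on hyper-graphs, one for each choice of sizes, with two properties.
\begin{enumerate}
\item \textbf{Monotonicity:} subsets $A_j'\subseteq A_j$ of sizes $n_j'$ induce a hyper-graph with law $\calD(K_{n'_1,\dots,n'_d})$.
\item \textbf{Block independence:} if $A_j'\cap A_j''=\emptyset$ for all $j$, the hyper-graphs induced by $(A_j')$ and $(A_j'')$ are independent.
\end{enumerate}
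\end{definition}

In the \emph{binomial model} each tuple is an edge independently with probability $p$. In the \emph{word model} the vertices receive independent, identically distributed letters, and a tuple is an edge when its $d$ letters agree.

The Main Theorem of~\cite{ks} assumes that the model has a concentration constant, that the median of $L$ is already known on a range of small sizes, and that the $n_j$ are sufficiently balanced. It extends the estimate of the median to large sizes, up to a factor $1\pm\epsilon$, as a parameter of the model tends to infinity. Our aim is a theorem that assumes only Definition~\ref{def:model}, holds for all sizes, and has an error term of the correct order.

\subsection{Main contributions}
Throughout, $C$ denotes a positive constant that depends only on $d$ and may change from line to line. The constants implied by $O$ and $\Theta$ also depend only on $d$. A constant $C_r$ may depend on $r$ as well.

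Fix a model, and let $p>0$ be the probability that a given tuple is an edge. Put
\[
N=(n_1\cdots n_d)^{1/d},\qquad M=c_dNp^{1/d},\qquad \lambda_j=\frac{n_j}{Np^{1/d}} .
\]
A block with $\lambda_j$ vertices in class $j$ has the same proportions as the whole hyper-graph, and contains one edge on average.

For a tuple $e$ and a nonempty $J\subseteq[d]$, the \emph{face} $e_J$ consists of the vertices of $e$ in the classes indexed by $J$. For $J\neq[d]$, let $w_J(e)$ be the limiting fraction of the tuples containing $e_J$ that are edges, as the classes grow. (We see below that this random variable exists.) The \emph{degree} of the face is
\[
D_J(e)=w_J(e)\prod_{j\notin J}\lambda_j .
\]

\begin{definition}
The \emph{overlap} of the model at sizes $n_1,\dots,n_d$ is
\[
\rho=\max_{\emptyset\ne J\subsetneq[d]}\E\big[\min\{1,D_J(e)\}\ \big|\ e\text{ is an edge}\big].
\]
\end{definition}

The overlap lies in $(0,1]$ and depends on the sizes only through their ratios. By superadditivity, the limit
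\[
\Gamma=\lim_{m\to\infty}\frac1m\,\E L\big(\calD(K_{mn_1,\dots,mn_d})\big)
\]
exists and equals the supremum over $m$.

\begin{theorem}[Main Theorem]
For every random hyper-graph model with $p>0$ and all positive integers $n_1,\dots,n_d$,
\begin{equation}\label{eq:main}
\frac{\rho}{C}\ \le\ 1-\frac{\Gamma}{M}\ \le\ C\rho .
\end{equation}
Moreover, $L=L(\calD(K_{n_1,\dots,n_d}))$ satisfies
\begin{gather}
\Gamma-C\sqrt{\Gamma\ln(2+\Gamma)}\ \le\ \E L\ \le\ \Gamma,\label{eq:mean}\\
\Pr\big[|L-\E L|\ge s\big]\ \le\ C\exp\Big(-\frac{s^2}{C(\Gamma+s)}\Big)\qquad(s\ge0).\label{eq:tail}
\end{gather}
\end{theorem}

Thus $\E L<M$ always. Along any sequence of models and sizes with $M\to\infty$, we have $L/M\to1$ in probability \emph{if and only if} $\rho\to0$. Since $\Gamma$ is homogeneous in the sizes, \eqref{eq:mean} and~\eqref{eq:tail} already provide, for every model, the passage from small to large sizes carried out in~\cite{ks}. Our principal result is~\eqref{eq:main}.

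For the two standard models we obtain the following.

\begin{theorem}\label{th:bin}
In the binomial model, $1-\Gamma/M=\Theta\big(\min\{1,Np^{1/d}/\min_jn_j\}\big)$ for all $p$ and all sizes. Furthermore, as $p\to0$,
\[
\frac1{\delta_p}=\frac1{c_dp^{1/d}}+\frac12+O\Big(\frac1{\ln(1/p)}\Big),
\qquad\text{so}\qquad
\delta_p=c_dp^{1/d}-\Big(\frac{c_d^2}2+o(1)\Big)p^{2/d}.
\]
\end{theorem}

\begin{theorem}\label{th:word}
In the word model with $k$ equally likely letters, $1-\Gamma/M=\Theta\big(\min\{1,\max_jn_j/(Nk^{1/d})\}\big)$ for all $k$ and all sizes. In particular,
\[
\gamma_k=c_dk^{1/d-1}-\Theta(1/k).
\]
For words of equal length with arbitrary letter probabilities $q_1,q_2,\dots$, the corresponding constant is
\[
c_d\Big(\sum_iq_i^d\Big)^{1/d}-\Theta\Big(\sum_iq_i^{d+1}\Big/\sum_iq_i^d\Big).
\]
\end{theorem}

For comparison, \cite{ks} requires $\sum_jn_j=O(k^\eta N)$ with $\eta<1/d^2$ in the word model, whereas the exact range for $\Gamma\sim M$ is $\sum_jn_j=o(k^{1/d}N)$. In the binomial model the exact range is $M=o(\min_jn_j)$.

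We do not treat the symmetric models of~\cite{ks}, which fall outside Definition~\ref{def:model}. We also do not claim that~\eqref{eq:mean} is optimal. It makes Alexander's rate for two words~\cite{al94} uniform over all models and sizes; for random points, see~\cite{bb}.

\subsection{Preliminaries}
\paragraph{Labels.}
By monotonicity a model extends to infinite color classes, and by Ryll-Nardzewski's theorem its law is invariant under permutations of each class. We use the Aldous--Hoover theorem~\cite[Chapter~7]{kal} in the following form. An array with this invariance and with block independence can be generated by giving each face an independent uniform \emph{label} in $[0,1]$, and letting a fixed measurable function of the $2^d-1$ labels of the faces of $e$ decide whether $e$ is an edge.

A second moment computation then shows that the limit $w_J(e)$ exists in mean square. It is the conditional probability that $e$ is an edge, given the labels of $e_J$ and its subfaces.

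\paragraph{Edge processes.}
Let the vertices of class $j$ form a Poisson process of rate $\lambda_j$ on $\RR$, and generate the edges from labels as above. The edges form a random set $\xi\subset\RR^d$, which we call an \emph{edge process}. We allow arbitrary positive rates, and define $D_J$ by the same formula as before. The process is \emph{normalized} if its intensity $p\lambda_1\cdots\lambda_d$ is $1$, as it is for the rates chosen above. We write $\Pi$ for a Poisson process of intensity $1$ on $\RR^d$.

A \emph{chain} is a sequence of points that increases strictly in each coordinate, and $L$ denotes the largest length of a chain. Boxes are axis-parallel, $|B|$ is the volume of $B$, distances are taken in the maximum norm, and $\one=(1,\dots,1)$. Set
\[
\phi(a)=\E L\Big(\xi\cap\prod_j[0,a_j]\Big),\qquad \Gamma(a)=\lim_{m\to\infty}\frac{\phi(ma)}m,\qquad\gamma=\Gamma(\one).
\]
Both functions are superadditive, $\Gamma(\cdot)$ is homogeneous, and $\phi(a)\le\Gamma(a)$. For $\Pi$ in place of $\xi$ we have $\Gamma(a)=c_d(a_1\cdots a_d)^{1/d}$.

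In the discrete model, $\E L$ is nondecreasing in $n_j$, and deleting a random vertex shows that $\E L/n_j$ is nonincreasing. Replacing the $n_j$ by independent Poisson variables $P_j$ with means $n_j$ therefore multiplies $\E L$ by a factor between $\prod_j\E\min\{1,P_j/n_j\}$ and $\prod_j\E\max\{1,P_j/n_j\}$. Since $L\le\min_jn_j$, we get for $n=Np^{1/d}$ that
\begin{equation}\label{eq:depois}
|\phi(n\one)-\E L|\le C\sqrt{\E L},\qquad\text{and hence}\qquad \Gamma=\gamma n,\quad \Gamma/M=\gamma/c_d .
\end{equation}

We often use Mecke's formula~\cite[Theorem~4.4]{lp}: the expectation of a sum over tuples of distinct points of a Poisson process is obtained by inserting a tuple into the process and integrating against the intensity. Faces that contain an inserted vertex receive fresh labels. For a normalized process this gives two facts.
\begin{itemize}
\item[(M1)] The $\ell$-tuples of edges, no two of which share a coordinate, have Lebesgue intensity.
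\item[(M2)] The pairs of edges $(x,y)$ that agree exactly in the coordinates in $J$ have intensity $\beta_J\,dx\,dy_{[d]\setminus J}$, where $\beta_J=\E[D_J(e)\mid e\text{ is an edge}]$.
\end{itemize}

\begin{lemma}\label{lem:conc}
Let $X$ be $L(\calD(K_{n_1,\dots,n_d}))$, or the length of a longest chain of an edge process or of $\Pi$ in a bounded Borel set. Then $\Pr[|X-\E X|\ge s]\le C\exp\big(-s^2/(C(\E X+s))\big)$ for $s>0$.
\end{lemma}
\begin{proof}
Changing one label affects only edges through one vertex, so it changes $X$ by at most $1$. The event $X\ge r$ is certified by at most $2^d\lceil r\rceil$ labels. Talagrand's inequality~\cite[Theorem~2.29]{jlr} gives $\Pr[X\le r-s]\,\Pr[X\ge r]\le\exp(-s^2/(2^{d+2}\lceil r\rceil))$. The claim follows by the usual passage from the median to the mean.

In the continuous case, approximate each Poisson process by many independent uniform points, each present with small probability. Treat the presence, position and label of a point as one variable, and pass to the limit.
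\end{proof}

As $\E L\le\Gamma$, this proves~\eqref{eq:tail}.

The \emph{gaps} of a chain are the open boxes spanned by consecutive points. Fix $\alpha=c_d/(8d+20)$ and a negative power of two $\epsilon$ with $(d+1)\sqrt\epsilon\le\frac12e^{-(d+1)/\alpha}$. A gap is \emph{wide} if all its sides are at least $\epsilon$. A chain of length $\ell$ is \emph{cramped} if at least $\ell/2$ of its gaps are not wide.

\begin{lemma}\label{lem:gaps}
For a point process satisfying (M1) and a cube of side $m$, the sum of the lengths of all cramped chains in the cube having length at least $\alpha m$ has expectation at most $2e^{-m}$.
\end{lemma}
\begin{proof}
For length $\ell$, there are at most $(d+1)^\ell$ ways to specify the gaps that are not wide and a short side of each. In one coordinate, the increasing $\ell$-tuples with $b$ specified increments below $\epsilon$ have volume at most $\epsilon^bm^{\ell-b}/(\ell-b)!\le\epsilon^be^m$. So the expected number of cramped chains of length $\ell\ge\alpha m$ is at most $(d+1)^\ell\epsilon^{\ell/2}e^{dm}\le2^{-\ell}e^{-m}$.
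\end{proof}

The next lemma compares a process with a Poisson process. Its hypothesis is a coupling of the kind used in the Chen--Stein method~\cite{bhj}.

\begin{lemma}\label{lem:comp}
Let $\zeta$ be a point process with finite intensity measure $\mu$. Suppose that for each $x$ there is a process $\eta_x$, defined jointly with $\zeta$, every point of which shares a coordinate with $x$, such that
\[
\E\sum_{x\in\zeta}g(x,\zeta-x)=\int\E g(x,\zeta+\eta_x)\,\mu(dx)\qquad\text{for all }g\ge0 .
\]
Form $\zeta_s$ by keeping each point of $\zeta$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)\mu$. Form $\eta_{x,s}$ by keeping each point of $\eta_x$ with probability $s$. Then
\[
-\frac{d}{ds}\E L(\zeta_s)=\int\Pr\big[L(\zeta_s+x)>L(\zeta_s)\text{ and }L(\zeta_s+\eta_{x,s})>L(\zeta_s)\big]\,\mu(dx).
\]
\end{lemma}
\begin{proof}
Write $\nabla_xL(S)=L(S+x)-L(S)\in\{0,1\}$. Russo's formula and its Poisson analogue~\cite[Chapter~19]{lp} give
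\[
\frac d{ds}\E L(\zeta_s)=\int\E\big[\nabla_xL(\zeta_s+\eta_{x,s})-\nabla_xL(\zeta_s)\big]\,\mu(dx).
\]
No chain contains both $x$ and a point of $\eta_x$. Hence $\nabla_xL(\zeta_s+\eta_{x,s})=1$ exactly when $\nabla_xL(\zeta_s)=1$ and $L(\zeta_s+\eta_{x,s})=L(\zeta_s)$.
\end{proof}

The lemma applies to a normalized edge process in a box $B$. Insert the $d$ vertices of $x$, condition them to form an edge, and let $\eta_x$ be the other new edges. The conditioning involves only fresh labels, so it does not affect $\xi$. Bounding the probability in the lemma by $\E|\eta_x|$ and using (M2), we find that if the sides of $B$ are at most $r$, where $r\ge1$, then
\begin{equation}\label{eq:crude}
0\le\E L(\Pi\cap B)-\E L(\xi\cap B)\le Cr^{2d}\max_J\beta_J .
\end{equation}

\subsection{Organization}
Section~\ref{sec:lower} proves the lower bounds on $\E L$ and on $\Gamma$. Section~\ref{sec:upper} proves the upper bound on $\Gamma$, which completes the Main Theorem. Section~\ref{sec:appl} derives Theorems~\ref{th:bin} and~\ref{th:word}.

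\section{Lower bounds}\label{sec:lower}
We first prove~\eqref{eq:mean}. We then reduce the inequality $\gamma\ge c_d-C\rho$ to the statement that nearly longest chains cross a typical slab in only a few places. The proof of that statement occupies the rest of the section.

\subsection{Lower bound for the mean}
By~\eqref{eq:depois}, the following lemma implies~\eqref{eq:mean}. Its proof follows Alexander's convex hull method~\cite{al97}.

\begin{lemma}\label{lem:rate}
For every edge process, and for every homogeneous Poisson process, $\Gamma(a)-\phi(a)\le C\sqrt{\Gamma(a)\ln(2+\Gamma(a))}$.
\end{lemma}
\begin{proof}
Let $\Delta(g)\le g$ be the supremum of $\Gamma(a)-\phi(a)$ over all such processes and all $a$ with $\Gamma(a)\le g$. It suffices to show that $\Delta(g)\le\Delta(g/2)+C\sqrt{g\ln(2+g)}$. After rescaling the axes, we may assume that $\gamma=1$ and $a=n\one$ with $n\le g$. We may also assume $n\ge6d$. Put $r=\lfloor n/(2d)\rfloor-1$ and
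\[
\theta=\max\Big\{\sum_vt_v\phi(v)\ :\ t_v\ge0,\ \sum_vt_vv=\one\Big\},
\]
where $v$ ranges over $\{1,\dots,r+1\}^d$.

Let $h$ be a large multiple of $r$. A chain in $[0,h]^d$ lies on a monotone curve from $0$ to $h\one$. Cut this curve into $q=dh/r$ pieces of $\ell_1$-length $r$, and round the cut points down to lattice points $z_0,\dots,z_q$. The chain lies in the union of the boxes $[z_{i-1},z_i+\one]$. There are at most $(r+1)^{dq}$ such unions. In each, the expected length of a longest chain is at most $(h+q)\theta$, and at most $h+1$.

By Lemma~\ref{lem:conc} and a union bound, the longest chain in $[0,h]^d$ has length at most $(h+q)\theta+Ch\sqrt{(\ln r)/r}$, with probability tending to $1$ as $h\to\infty$. Since $\gamma=1$, it follows that $\theta\ge1-C\sqrt{(\ln r)/r}$.

Take an optimal $(t_v)$ with at most $d$ nonzero entries. Let $b=\sum_v\{nt_v\}v$, where braces denote fractional parts. Then $b\le(n/2)\one$, so $\Gamma(b)\le g/2$. Also $\Gamma(b)\ge\sum_v\{nt_v\}\phi(v)$. Therefore
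\[
\phi(n\one)\ \ge\ \sum_v\lfloor nt_v\rfloor\phi(v)+\phi(b)\ \ge\ n\theta-\Delta(g/2).\qedhere
\]
\end{proof}

\subsection{Reduction to nearly longest chains}
Call an edge process \emph{$\beta$-tame} if it is normalized and, for all $J$, we have $D_J\le2$ almost surely and $\beta_J\le\beta$.

Restrict the process to $[0,n]^d$, and let $L$ be the length of its longest chain. A \emph{route} is a coordinatewise nondecreasing curve from $0$ to $n\one$, together with a chain of at least $L-d$ edges lying on it. Let $Z$ be the set of points of $[0,n)^d$ visited by some route. For $t=0,\dots,n-1$, let $Y(t)$ be the number of unit lattice cubes in the slab $t\le x_1<t+1$ that meet $Z$. All grid cubes are taken half-open.

\begin{proposition}\label{prop:key}
If $n\ge C$ is a power of two and the process is $n^{-1/4}$-tame, then $\E\sum_tY(t)^2\le Cn$.
\end{proposition}

By symmetry the same holds for slabs in the other directions.

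\begin{proof}[Proof that $\gamma\ge c_d-C\rho$, given Proposition~\ref{prop:key}]
We may assume that $\rho$ is small. Delete every edge having a face of degree greater than $1$. This leaves an edge process of intensity $\iota\ge1-2^d\rho\ge1/2$. Its degrees are at most $\min\{1,D_J\}$, so it has $\beta_J\le2\rho$. Multiplying all rates by $\iota^{-1/d}$ makes it $4\rho$-tame, and multiplies its $\gamma$ by $1+O(\rho)$. It is thus enough to prove $\gamma\ge c_d-C\beta$ for a $\beta$-tame process with $\beta$ small.

Work in $[0,n]^d$, where $n$ is the power of two in $(\beta^{-4}/2,\beta^{-4}]$. For $s\ge0$, define $\xi^s$ by multiplying all rates by $e^s$ and keeping each edge with probability $e^{-ds}$. This is again an edge process, since the extra coin can be absorbed in the label of the whole tuple. Each $D_J$ is multiplied by $e^{-|J|s}$, so $\xi^s$ is $\beta e^{-s}$-tame. By~\eqref{eq:crude}, $\E L(\xi^s)\to\E L(\Pi)$ as $s\to\infty$.

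Call a vertex or an edge \emph{essential} if every longest chain uses it. The formulas of Russo and Mecke give
\[
\frac d{ds}\E L(\xi^s)=\E\,\#\{\text{essential vertices}\}-d\cdot\E\,\#\{\text{essential edges}\}.
\]
Essential edges are disjoint and consist of essential vertices. So the right side counts the essential vertices that lie in no essential edge. Such a vertex belongs to two distinct edges $x,y$, each of which is in some longest chain.

Delete all vertices of $x$ and $y$. Each of the two chains loses at most $d$ edges, so $x$ and $y$ lie in the set $Z$ of the remaining configuration. By Mecke's formula, as in (M2), and by Proposition~\ref{prop:key},
\[
\frac d{ds}\E L(\xi^s)\le C\beta e^{-s}\sum_J\iint_{y_J=x_J}\Pr[x,y\in Z(\xi^s)]\,dx\,dy_{[d]\setminus J}\le C\beta e^{-s}n .
\]
Indeed, the integral for $J$ is at most $\E\sum_tY(t)^2$, with slabs taken in any direction belonging to $J$. Integrating over $s$ and applying Lemma~\ref{lem:rate} to $\Pi$, we obtain
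\[
\gamma n\ge\E L(\xi)\ge c_dn-Cn^{3/4}-C\beta n\ge(c_d-C\beta)n.\qedhere
\]
\end{proof}

For the rest of the section we assume the hypotheses of Proposition~\ref{prop:key}. The idea is that each place where a route crosses a slab offers a way to increase $L$ by inserting a few vertices, and that there cannot be many such ways. Modification arguments of this kind go back to van den Berg and Kesten~\cite{bk}. Nakajima~\cite{nak} used them to study the union of optimal paths in first passage percolation. Here we need a second moment, and an inserted vertex may also create edges far from the intended place.

\subsection{The local shape of a route}
Let $a=1/(40d)$, and write $L(B)=L(\xi\cap B)$. For each power of two $m\le n$, divide $[0,n)^d$ into \emph{$m$-cubes} of side $m$. For such a cube $Q$, let $Q^*$ be the set of points of $[0,n]^d$ within distance $(d+2)m$ of $Q$. We call $Q$ \emph{good} if
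\begin{itemize}
\item[(G1)] $\big|L(B)-c_d|B|^{1/d}\big|\le m^{1-a}$ for every box $B\subseteq Q^*$, and
\item[(G2)] $Q^*$ contains no cramped chain of length at least $c_dm/4$.
\end{itemize}
We call $Q$ \emph{suspect} if one of these conditions fails when $m^{1-a}$ is replaced by $m^{1-a}-d-1$. This event depends only on $\xi\cap Q^*$. A cube that is not good is suspect, and remains so after the insertion of up to $d+1$ vertices.

\begin{lemma}\label{lem:suspect}
An $m$-cube is suspect with probability at most $Ce^{-\sqrt m}$.
\end{lemma}
\begin{proof}
We may assume $m$ is large. Lemma~\ref{lem:gaps} handles (G2).

Let $B\subseteq Q^*$ and $r=m^{1/(8d)}$. Place $q=\lceil m/r\rceil$ copies of $B/q$ along the diagonal of $B$. By~\eqref{eq:crude} and Lemma~\ref{lem:rate}, the expected length of a longest chain in each is at least $c_d|B|^{1/d}/q-Cr^{3/4}-Cr^{2d}n^{-1/4}$. Since $r^{2d}\le n^{1/4}$,
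\[
c_d|B|^{1/d}-Cm^{1-1/(32d)}\le\E L(B)\le c_d|B|^{1/d}.
\]
Apply Lemma~\ref{lem:conc} with $s=m^{1-a}/2$ to the $O(m^{2d})$ boxes with integer corners. Any other box can be rounded inwards and outwards, which changes $|B|^{1/d}$ by $O(m^{1-1/d})$.
\end{proof}

Let $m_0$ be a large power of two, depending only on $d$. The \emph{scale} $R(x)$ is the least power of two $m\in[m_0,n]$ such that, for all $m'\ge m$, the $m'$-cube containing $x$ is good. If there is none, $R(x)=\infty$. The scale is constant on unit cubes.

We parametrize a route by $u(x)=(x_1+\dots+x_d)/d\in[0,n]$. For a closed interval $I\subseteq[0,n]$, let $B_I$ be the box spanned by the part of the route with $u\in I$. The next lemma is a straightness estimate in the manner of Newman~\cite{new}.

\begin{lemma}\label{lem:route}
Let $R(x)=m<\infty$, and consider a route through a point $y$ within distance $2m$ of $x$. If $u(y)\in I$ and $|I|\ge m$, then all sides of $B_I$ lie in $[|I|/2,2|I|]$, and the chain of the route has between $c_d|I|/4$ and $2c_d|I|$ edges in $B_I$.
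\end{lemma}
\begin{proof}
For any such $I$, apply (G1) at the least power of two that is at least $|I|$. It estimates $L(B)$ with error at most $2|I|^{1-a}$ for all boxes $B\subseteq B_I$. The chain has at least $L(B_I)-d-2$ edges in $B_I$, since otherwise we could exchange them and obtain a chain longer than $L$. So the second claim follows from the first.

Choose intervals $I=I_0\subset\dots\subset I_h=[0,n]$ with $|I_{i+1}|=\min\{2|I_i|,n\}$. We argue by downward induction on $i$. Let $v$ and $v'$ be the vectors of side lengths for $I_i$ and $I_{i+1}$. Let $G$ denote the geometric mean, which is superadditive. Splitting the part of the chain over $I_{i+1}$ at the endpoints of $I_i$ gives
\[
G(v')\le G(v)+G(v'-v)+C|I_i|^{1-a}.
\]
Put $\theta_j=v_j/v'_j\in[0,1]$, and let $\bar\theta$ be their arithmetic mean. We have $G(\one-\theta)\le1-\bar\theta$, and $G(v')\ge|I_i|/2$ by induction. Hence
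\[
\frac1d\Big(\max_j\sqrt{\theta_j}-\min_j\sqrt{\theta_j}\Big)^2\le\bar\theta-G(\theta)\le C|I_i|^{-a}.
\]
The first inequality follows by replacing the two extreme $\theta_j$ by their geometric mean.

The ratio $|I_i|/|I_{i+1}|\ge1/2$ is a weighted mean of the $\theta_j$. Therefore
\[
\frac{v_j}{|I_i|}=\big(1+O(|I_i|^{-a/2})\big)\frac{v_j'}{|I_{i+1}|}.
\]
The errors sum to $O(m_0^{-a/2})$. For large $m_0$, the product of these factors stays in $[1/2,2]$, which closes the induction.
\end{proof}

Divide $[0,n)^d$ into \emph{cells} of side $\epsilon/4$. Every wide gap contains a cell. If $x\in Z$ and $R(x)=m<\infty$, fix a route through $x$. Lemma~\ref{lem:route} with $|I|=m$, together with (G2), yields $d+1$ cells within distance $2m$ of $x$ that lie in distinct gaps of its chain. We call them the \emph{cells of $x$}. Adding one edge in each of them extends that chain to length at least $L+1$.

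\subsection{Inserting vertices}
Condition on the \emph{environment}, meaning the vertices of classes $2,\dots,d$ and the labels of the faces among them. A \emph{candidate} is a possible vertex of class $1$, given by its position and the labels of all faces containing it. It determines its own edges. Given the environment, the actual vertices of class $1$ form a Poisson process on the space of candidates, with a finite non-atomic intensity measure $\nu$.

Let $\kappa=(\epsilon/4)^d/8$. The next lemma says that we can create an edge in a prescribed cell while avoiding many other cells.

\begin{lemma}\label{lem:env}
There is an event $\calP$, determined by the environment and of probability $1-O(n^{-2d})$, on which the following holds. Let $\calB$ be any family of at most $n^{1/32}$ cells. For $b\in\calB$, let $A_b$ be the set of candidates that have exactly one edge in $\bigcup\calB$, this edge lying in $b$. Then the sets $A_b$ are disjoint and $\nu(A_b)\ge\kappa$.
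\end{lemma}
\begin{proof}
Let $\tau=n^{-1/8}$. Call an edge \emph{light} if all its degrees are at most $\tau$. The light edges form an edge process with degrees at most $\tau$. By Markov's inequality, its intensity is at least $1-2^dn^{-1/8}\ge1/2$.

Let $W_b$ be the $\nu$-integral of the number of light edges that a candidate has in $b$. Let $W_{b,b'}$ be the $\nu$-integral of the number of its pairs of distinct edges $(x,y)$ with $x\in b$ light and $y\in b'$. Then
\[
\nu(A_b)\ge W_b-\sum_{b'\in\calB}W_{b,b'} .
\]
So we may take for $\calP$ the event that $W_b\ge2\kappa$ and $W_{b,b'}\le n^{-1/16}$ for all cells $b,b'$.

To estimate its probability we use a moment bound in the spirit of Kim and Vu~\cite{kv}. Let $W$ be a sum, over tuples of distinct environment vertices from prescribed classes, of a bounded nonnegative function of their positions and of the labels among them. Suppose that whenever a nonempty set $T$ of the entries is fixed, along with the labels within $T$, the integral over the remaining entries and labels is at most $2\tau$.

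Expand $\E W^r$ by Mecke's formula, according to the pattern of coincidences among the $r$ tuples. Each term factors over the connected components of its pattern, so the $r$-th cumulant is the sum over connected patterns. In a connected pattern, order the tuples so that each one after the first meets an earlier one, and integrate in reverse order. This bounds the cumulant by $C_r\tau^{r-1}\E W$. Consequently,
\begin{equation}\label{eq:moments}
\E(W-\E W)^{2r}\le C_r\big(\tau(\E W+\tau)\big)^r .
\end{equation}

For $W_b$, the partial integrals are bounded by degrees of the light process, and $4\kappa\le\E W_b\le1$.

Split $W_{b,b'}$ into at most $2^d$ sums, according to the classes in which $x$ and $y$ agree. Regard $x$ and $y$ as sets of vertices, both containing the candidate.
\begin{itemize}
\item If $T$ meets $x$, integrate first over $y\setminus(x\cup T)$, which gives a factor at most $2$. Then integrate over $x\setminus T$, which gives a factor at most $\tau$.
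\item If $T$ misses $x$, integrate first over the nonempty set $x\setminus y$, which gives at most $\tau$. Then integrate over $y\setminus T$, which gives at most $2$.
\end{itemize}
The second case includes $T=\emptyset$, so each of these sums has mean at most $2\tau$.

By~\eqref{eq:moments}, each of the $O(n^{2d})$ conditions defining $\calP$ fails with probability at most $C_r\tau^r$. Take $r=32d$.
\end{proof}

Let $F$ be a function of the configuration that does not decrease when vertices are added. A tuple of at most $d+1$ candidates is \emph{$F$-minimal} if inserting it increases $F$, but inserting any proper subtuple does not. For a set $\calM$ of tuples, let $\|\calM\|$ be the sum over $r$ of the $\nu^r$-measure of its $r$-tuples. Put $\kappa'=(\kappa/2)^{d+1}$.

\begin{lemma}\label{lem:min}
Let $A_1,\dots,A_{d+1}$ be disjoint sets of candidates, each of measure at least $\kappa$. Suppose that inserting one candidate from each always increases $F$. Then the set $\calM$ of $F$-minimal tuples with entries in distinct $A_i$ has $\|\calM\|\ge\kappa'$.
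\end{lemma}
\begin{proof}
Every element of $\prod_iA_i$ has an $F$-minimal subtuple. One set of indices serves for at least a fraction $2^{-d-1}$ of the product.
\end{proof}

\subsection{Few crossings at a given scale}
Let $Y_m(t)$ be the number of cubes counted by $Y(t)$ that have scale $m$. Let $S_{t,m}$ be the slab $|x_1-t|\le3m$.

\begin{lemma}\label{lem:few}
For all $t$, $m$ and integers $r\ge1$, we have $\E\big[\min\{Y_m(t),n^{1/40}\}^r;\calP\big]\le C_rm^{(2d+1)r}$.
\end{lemma}
\begin{proof}
Let $F\le L$ be the largest length of a chain with at most $33c_dm$ edges in $S_{t,m}$. Let $\calM$ be the set of $F$-minimal tuples of candidates with positions in $[t-3m,t+3m]$.

We first bound $\|\calM\|$ from below on $\calP$. In the cubes counted by $Y_m(t)$, select points of $Z$ at mutual distances greater than $4m$. We can take at least $\min\{Y_m(t),n^{1/40}\}/(Cm^d)$ of them, and we take at most $n^{1/40}$. Their cells are all distinct. Apply Lemma~\ref{lem:env} to the family of these cells.

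Let $x$ be a selected point. By Lemma~\ref{lem:route}, its route is outside $S_{t,m}$ when $|u-u(x)|>8m$, so its chain has at most $32c_dm$ edges in that slab. Hence inserting one candidate from $A_b$ for each cell $b$ of $x$ increases $F$. Lemma~\ref{lem:min} gives disjoint subsets of $\calM$ for the different $x$. Thus
\[
\min\{Y_m(t),n^{1/40}\}\le Cm^d\,\|\calM\|\qquad\text{on }\calP .
\]

It remains to show that $\E\|\calM\|^r\le C_rm^{(d+1)r}$. By Mecke's formula, $\E\|\calM\|^r$ is the expected number of sequences $(T_1,\dots,T_r)$ of disjoint tuples of actual class $1$ vertices in $[t-3m,t+3m]$ such that each $T_i$ is $F$-minimal for $\xi-T$, where $T=\bigcup_iT_i$. We bound this number for every fixed $\xi$, by identifying the vertices of $T$ one at a time.

Fix the sizes of the $T_i$, and a rule that picks a chain attaining $F$ in each configuration. Suppose that a proper subset $U\subset T$ is known, along with the places of its elements in the tuples. Take the first $i$ with $T_i\not\subseteq U$. The configuration $\xi'=\xi-(U\setminus T_i)$ is known, and by minimality
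\[
F(\xi')\ \ge\ F(\xi-T+T_i)\ >\ F\big(\xi-T+(U\cap T_i)\big)\ =\ F\big(\xi'-(T\setminus U)\big).
\]
So the chain picked for $\xi'$ uses a vertex of $T\setminus U$. There are at most $33c_dm$ choices for this vertex, and at most $(d+1)r$ choices for its place. After at most $(d+1)r$ steps the whole sequence is known.
\end{proof}

Let $\calE$ be the event that $\calP$ holds, all scales are at most $\ln^3n$, and $Y_m(t)<n^{1/40}$ for all $m$ and $t$. Lemma~\ref{lem:suspect}, and Lemma~\ref{lem:few} with a large $r$, show that $\Pr[\calE]=1-O(n^{-2d})$.

\subsection{Crossings at large scales are rare}
\begin{lemma}\label{lem:rare}
For every power of two $m\ge m_0$, we have $\sum_t\Pr[Y_m(t)>0,\ \calE]\le Cne^{-\sqrt m/C}$.
\end{lemma}
\begin{proof}
We may assume $m_0<m\le\ln^3n$. In any configuration, call an essential edge $y$ \emph{marked} if
\begin{itemize}
\item[(i)] it is within distance $2m$ of a suspect $(m/2)$-cube;
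\item[(ii)] every essential edge $y'$ with $|u(y')-u(y)|>20dm$ differs from $y$ by more than $10dm$ in each coordinate;
\item[(iii)] at most $81dc_dm$ essential edges $y'$ have $|u(y')-u(y)|\le20dm$.
\end{itemize}
We show that a crossing of scale $m$ can be turned into marked edges, and then that marked edges are few.

Suppose that $\calE$ holds, and let $x\in Z$ lie in a cube counted by $Y_m(t)$. Let $\calB$ consist of all cells that meet $Z\cap S_{t,m}$. It includes the cells of $x$, and it has at most $Cmn^{1/40}\ln n\le n^{1/32}$ members. Apply Lemmas~\ref{lem:env} and~\ref{lem:min} to the cells of $x$, with $F=L$. We get a set $\calM$ of $L$-minimal tuples with $\|\calM\|\ge\kappa'$. Each entry of such a tuple has just one edge in $\bigcup\calB$, and this edge lies in a cell of $x$.

Let $T\in\calM$. A longest chain of $\xi+T$ uses every vertex of $T$, and it contains at least $L(\xi)-d$ old edges. It therefore lies on a route of $\xi$. So its edge through a vertex $v\in T$ lies in $Z\cap S_{t,m}$, and must be the unique edge $y$ of $v$ in $\bigcup\calB$. Thus $y$ is essential in $\xi+T$.

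The $(m/2)$-cube containing $x$ is not good in $\xi$, which gives (i) in $\xi+T$. All essential edges of $\xi+T$ lie on the route just mentioned, so Lemma~\ref{lem:route} gives (ii) and (iii). Hence, in $\xi+T$, the vertices of $T$ lie in marked edges that belong to $S_{t,m}$ and are within distance $4m$ of each other.

Let $\Sigma$ be the largest length of a sequence of suspect $(m/2)$-cubes $Q$ that increases in every coordinate and whose sets $Q^*$ have disjoint projections on every axis. Take a maximal set of marked edges whose values of $u$ differ pairwise by more than $20dm$. For each of them, the set $Q^*$ given by (i) lies within distance $5dm$ of it. By (ii), we have taken at most $\Sigma$ edges. By (iii), there are at most $Cm\Sigma$ marked edges in all.

Given one marked edge, (iii) leaves at most $Cm^d$ choices for the rest of a tuple as above, and there are at most $Cm$ choices for $t$. Mecke's formula now gives
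\[
\kappa'\sum_t\Pr[Y_m(t)>0,\ \calE]\le Cm^{d+2}\,\E\Sigma .
\]

Finally, let $q=Ce^{-\sqrt{m/2}}$ be the bound from Lemma~\ref{lem:suspect}, and put $z=nq^{1/d}$. By block independence, $\Pr[\Sigma\ge r]\le\binom nr^dq^r\le(z^r/r!)^d$. Hence $\E\Sigma\le\sum_{r\ge1}\min\{1,z^r/r!\}\le Cz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:few} with $r=4$, and Lemma~\ref{lem:rare},
\[
\sum_t\E[Y_m(t)^2;\calE]\le\Big(\sum_t\E[Y_m(t)^4;\calE]\Big)^{1/2}\Big(\sum_t\Pr[Y_m(t)>0,\ \calE]\Big)^{1/2}\le Cnm^{4d+2}e^{-\sqrt m/C}.
\]
On $\calE$ we have $Y(t)=\sum_mY_m(t)$, so Minkowski's inequality gives $\sum_t\E[Y(t)^2;\calE]\le Cn$. The complement of $\calE$ contributes $O(1)$, because $\sum_tY(t)^2\le n^{2d-1}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
We now prove that $c_d-\gamma\ge\rho/C$ for every normalized edge process. Fix a set $J$ that attains the maximum in the definition of $\rho$, and work in $[0,n]^d$. We apply Lemma~\ref{lem:comp} twice. The first application removes the dependence caused by the classes outside $J$. The second measures the loss caused by the classes in $J$.

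Condition on the vertices of the classes in $J$ and on the labels among them. Each face $f$ with one vertex in each of these classes determines a \emph{flat} $\{y:y_J=f\}$. The conditional intensity of $\xi$ is the sum, over these faces, of $D_J(f)$ times Lebesgue measure on the flat. Let $\zeta$ be conditionally Poisson with this intensity.

Lemma~\ref{lem:comp} applies to $\xi$ under the conditioning. To obtain $\eta_x$, insert the vertices of $x$ outside $J$, condition $x$ to be an edge, and take the other new edges. It follows that
\[
\E L(\xi)\le\E L(\zeta).
\]

Without the conditioning, $\zeta$ has Lebesgue intensity, and it too satisfies the hypothesis of Lemma~\ref{lem:comp}. To see this, apply Mecke's formula first to the points of $\zeta$ and then to the vertices. The result is that we insert the vertices of $x_J$, weight the labels among them by $w_J/p$, and let $\eta_x$ consist of the Poisson points on all new flats. The weighted law of these labels is their law given that $x$ is an edge. In particular, $\eta_x$ contains a Poisson process on the flat through $x$, of a random rate $D$ with $\E\min\{1,D\}=\rho$. This process and $D$ are independent of $\zeta$.

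The lemma shows that $\E L(\zeta_s)\ge\E L(\zeta)\ge\phi(n\one)$ for all $s$. Choose a longest chain of $\zeta_s$, and let $G_s$ be the number of its wide gaps. Disjoint faces have independent degrees, so $\zeta_s$ satisfies (M1). By Lemma~\ref{lem:gaps},
\[
\E G_s\ge\frac{\phi(n\one)-\alpha n}2-3 .
\]

The wide gaps have total volume at least $\epsilon^dG_s$, and a point added in any of them increases $L$. If $x$ lies in a wide gap, then given $\zeta_s$, the process $\eta_{x,s}$ has a point in the same gap with probability at least $\E[1-\exp(-s\epsilon^dD)]\ge s\epsilon^d\rho/2$. Since $\zeta_0$ is a Poisson process of intensity $1$, Lemma~\ref{lem:comp} yields
\[
c_dn-\phi(n\one)\ \ge\ \E L(\zeta_0)-\E L(\zeta_1)\ \ge\ \frac{\epsilon^{2d}\rho}2\int_0^1s\,\E G_s\,ds .
\]
Dividing by $n$ and letting $n\to\infty$ gives $c_d-\gamma\ge\epsilon^{2d}\rho(\gamma-\alpha)/8$. This is the desired bound when $\gamma\ge c_d/2$. Otherwise the bound is immediate, because $\rho\le1$. In view of~\eqref{eq:depois}, the Main Theorem is proved.\qed

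\section{Applications}\label{sec:appl}
\subsection{Random binomial hyper-graph model}
Here $w_J=p$, so $D_J=\prod_{j\in J}\lambda_j^{-1}$ and $\rho=\min\{1,1/\min_j\lambda_j\}$. This gives the first claim of Theorem~\ref{th:bin}.

For the second claim we refine the lattice one coordinate at a time. Write $p=1-e^{-\mu}$. For real $a_j>0$, let $\Gamma_\mu(a)$ be the limit of $\E L/\ell$ when the classes have sizes $\lfloor\ell a_j\rfloor$. This function is concave, nondecreasing and homogeneous, and \eqref{eq:main} extends to it by continuity.

Fix $a_2,\dots,a_d>1$. Then $\Gamma_\mu(t,a_2,\dots,a_d)$ is at most $t$, and a greedy construction shows that it exceeds $1$ for large $t$. So it equals $1$ at a unique point $t=t(\mu)\ge1$.

\begin{lemma}\label{lem:half}
For positive integers $K$ we have $t(\mu/K)\le Kt(\mu)$. Moreover, there is a number $t_0$, independent of $\mu$, such that whenever $\mu\le1$ and $\mu\,t(\mu)\,a_2\cdots a_d\le A$,
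\[
\Big|t(\mu)-\frac{t_0}\mu-\frac12\Big|\le\mu+\frac{C_A}{\ln(2t(\mu))}.
\]
\end{lemma}
\begin{proof}
Let $P=\prod_{j\ge2}[\lfloor\ell a_j\rfloor]$. Reveal the vertices of class $1$ in order, and let $T$ be the number needed to obtain a chain of length $\ell$. We use a standard first passage representation of $T$.

At a given stage, let $U_r$ be the set of points of $P$ lying strictly above the end of some chain of length $r$, with $U_0=P$. A new edge over $y\in P$ can change $U_r$ only for the one $r$ with $y\in U_{r-1}\setminus U_r$. So the evolution has the same law if we use independent coins for the different $r$. Hence $T$ has the law of
\[
\min_{y_1<\dots<y_\ell}\ \sum_{r=1}^\ell\lceil X_{r,y_r}\rceil,
\]
where the $X_{r,y}$ are independent exponential variables of rate $\mu$. We identify $T$ with this minimum. By~\eqref{eq:tail}, $T/\ell\to t=t(\mu)$ in probability. The convergence also holds in mean, since $T$ is bounded by the sum along a fixed path. The first assertion follows from $\lceil KX\rceil\le K\lceil X\rceil$.

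Let $T'$ be the same minimum without rounding, and let $\pi$ be its optimal path. By scaling, $t_0=\limsup_\ell\mu\E T'/\ell$ does not depend on $\mu$. The variable $V=\lceil X\rceil-X$ is independent of $\lceil X\rceil$, and its mean $\bar v=1/p-1/\mu$ is within $\mu$ of $1/2$. Evaluating each sum on the optimal path of the other gives
\[
0\le\E T-\E T'-\ell\bar v\le\E\sum_{(r,y)\in\pi}(V_{r,y}-\bar v).
\]

Given all other weights, a site lies on $\pi$ exactly when its weight $X$ is below some threshold $\theta\in[0,\infty]$. Complete unit intervals contribute zero to $\E[V-\bar v;X<\theta]$. Since the density of $X$ is decreasing, the remaining interval contributes at most $\Pr[X<\min\{\theta,1\}]$. So the right side above is at most the expected number of weights on $\pi$ that are below $1$.

There are at most $(e^{d-1}a_2\cdots a_d)^\ell$ paths. The expected number of those with total weight at most $2t\ell$ and with at least $b$ weights below $1$ is therefore at most
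\[
(e^{d-1}a_2\cdots a_d)^\ell\,2^\ell\mu^\ell\,\frac{(2t\ell)^{\ell-b}}{(\ell-b)!}\le(4e^dA)^\ell(2t)^{-b}.
\]
With probability tending to $1$ we have $T'\le T\le2t\ell$, and so $\pi$ has at most $C_A\ell/\ln(2t)$ weights below $1$. Divide by $\ell$ and let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of the expansion in Theorem~\ref{th:bin}]
Let $p$ be small and $a=1/\delta_p$, so that $\Gamma_\mu(a\one)=1$. The first claim of the theorem gives $\mu a^d=\Theta(1)$. Apply Lemma~\ref{lem:half} to $\mu$ and to $\mu/K$, for a large integer $K$. We find that $\Gamma_{\mu/K}(Ka_1',a,\dots,a)=1$ for some $a_1'\le a$ with
\[
a_1'=a-\frac12+O\Big(\frac1{\ln(1/p)}+\frac1K\Big).
\]
The product of the parameter and the $d$ arguments has not increased, so we can repeat this step in each remaining coordinate. We arrive at $\Gamma_{\mu/K^d}(Ka_1',\dots,Ka_d')=1$, with the same estimate for every $a_j'$.

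As $K\to\infty$, the overlap of this last model tends to $0$. So~\eqref{eq:main} gives $c_d(\mu a_1'\cdots a_d')^{1/d}\to1$. Therefore $a-\frac12=1/(c_d\mu^{1/d})+O(1/\ln(1/p))$. To finish, note that $\mu^{-1/d}=p^{-1/d}+O(p^{1-1/d})$.
\end{proof}

For $d=2$ this agrees with Sepp\"al\"ainen's formula, which reads $1/\delta_p=1/(2\sqrt p)+1/2$.

\subsection{Random word model}
\begin{proof}[Proof of Theorem~\ref{th:word}]
With letter probabilities $q_i$ we have $p=\sum_iq_i^d$. An edge carries the letter $i$ with probability $q_i^d/p$, and in that case $D_J=\prod_{j\notin J}(\lambda_jq_i)$.

Let $\lambda=\max_j\lambda_j$. Then $\min\{1,D_J\}\le\min\{1,\lambda q_i\}$, with equality when $J$ omits only a largest class. Hence
\[
\rho=\frac1p\sum_iq_i^d\min\{1,\lambda q_i\}.
\]
For $k$ equally likely letters, $\lambda q_i=\max_jn_j/(Nk^{1/d})$. For words of equal length, $\lambda=p^{-1/d}$ and $\lambda q_i\le1$, so $\rho=p^{-1-1/d}\sum_iq_i^{d+1}$. All three claims now follow from~\eqref{eq:main}.
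\end{proof}

For $d\ge3$, we leave open whether $k(c_dk^{1/d-1}-\gamma_k)$ converges as $k\to\infty$.

\end{document}
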